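\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{{\mathcal{L}}^n}
\newcommand{\EE}{{\mathcal{E}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the density estimates]{A short proof of the density estimates
for degenerate double-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J20, 35J61, 35J62, 35J70, 82B26.}
\keywords{Allen-Cahn equation, phase coexistence models, quasiminima, density estimates.}

\begin{abstract}
We give a short proof of the theorem of Dipierro, Farina and Valdinoci on the
density of the phases of $Q$-minima, for energies with a gradient term of growth~$p$
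and a potential well of order~$m>p$, under their condition~$\frac{pm}{m-p}>n$.

The proof selects the first ball on which a certain average drops to a small threshold,
and multiplies by a linear cut-off in that ball. It needs no barrier adapted to the potential,
no Coarea Formula and no iteration.

We also show by an explicit example that the theorem is false when~$\frac{pm}{m-p}<n$.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of phase coexistence, a mixture is described by a state
parameter~$u:\Omega\to[-1,1]$, whose extreme values stand for the two pure phases.
A model energy for such a system is
\begin{equation}\label{MODEL}
\int_\Omega |\nabla u(x)|^p+|1-u^2(x)|^m\,dx,
\end{equation}
and the choice~$p=m=2$ leads to the Allen-Cahn equation.
At large scales, minimizers look like two pure phases separated by a minimal surface.
This was made precise in the~$L^1$ sense by the $\Gamma$-convergence theory of~\cite{MM}.
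The uniform convergence of the level sets was obtained by Caffarelli and C\'ordoba~\cite{CC}
from their density estimates, according to which a phase that is present near a point
fills a definite fraction of every large ball centered there.
These estimates were later extended to quasilinear problems~\cite{PV},
to quasiminima~\cite{FV} and to systems~\cite{AF}.\medskip

When~$m>p$, the wells of the potential are called degenerate.
Density estimates in this regime were first proved by Dipierro, Farina and
Valdinoci~\cite{DFV}, for quasiminima and under the condition~$\frac{pm}{m-p}>n$.
Savin and Zhang~\cite{SZ} replaced this condition by the assumption that the estimate
already holds in one sufficiently large ball, and they verified this assumption for minimizers
of~\eqref{MODEL}. Further results for minimizers are in~\cite{Z} (rough coefficients)
and~\cite{DFGV} (nonlocal energies and their local limit).

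The proofs for quasiminima in~\cite{DFV, SZ} follow the scheme of~\cite{CC}.
One compares~$u$ with a family of radial barriers whose decay is matched to the potential,
and uses the Coarea Formula and the Isoperimetric Inequality on the regions between the two graphs.
This gives a recursive inequality for ``area'' and ``volume'' terms, which is then iterated
(in~\cite{DFV}, by means of Lemma~12 of~\cite{FV}).\medskip

The purpose of this note is to prove the main theorem of~\cite{DFV} without this machinery.
We keep its setting. Let~$n\ge1$, let~$\Omega\subset\R^n$ be bounded and open, and let
$$ \EE_\Omega(u):=\int_\Omega E\big(x,u(x),\nabla u(x)\big)\,dx,$$
where, for all~$x\in\R^n$, $\tau\in\R$ and~$\xi\in\R^n$,
\begin{equation}\label{STRUCT}
\lambda\Big(|\xi|^p+|\tau+1|^m\chi_{(-\infty,\theta]}(\tau)\Big)\le E(x,\tau,\xi)\le
\Lambda\Big(|\xi|^p+|\tau+1|^m\Big).
\end{equation}
Here~$\theta\in(-1,1)$, $0<\lambda\le1\le\Lambda$ and~$1<p<m$. Throughout, we write
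$$ q:=\frac{pm}{m-p}.$$
For~$Q\ge1$, a function~$u\in W^{1,p}(\Omega)$ is called a $Q$-minimum in~$\Omega$ if
$\EE_{\Omega'}(u)$ is finite and
\begin{equation}\label{QMIN}
\EE_{\Omega'}(u)\le Q\,\EE_{\Omega'}(v)
\end{equation}
whenever~$\Omega'\Subset\Omega$ is open and~$v\in u+W^{1,p}_0(\Omega')$.
With~$\LL$ denoting the Lebesgue measure, the result is the following.

\begin{theorem}\label{DENS}
Assume that~$q>n$. Let~$u\in W^{1,\infty}(\Omega,[-1,1])$ be a $Q$-minimum in~$\Omega$ such that
\begin{equation}\label{START}
\LL\big(B_{r_o}\cap\{u>\theta\}\big)\ge c_o
\end{equation}
for some~$r_o$, $c_o>0$ with~$B_{r_o}\subset\Omega$.

Then there are~$\hat r$, $\hat c>0$, depending only on~$n$, $p$, $m$, $\lambda$, $\Lambda$,
$\theta$, $Q$, $r_o$ and~$c_o$, such that
\begin{equation}\label{VOL}
\LL\big(B_r\cap\{u>\theta\}\big)\ge\hat c\,r^n
\end{equation}
for every~$r\ge\hat r$ with~$B_r\subset\Omega$. In particular, for all such~$r$,
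\begin{equation}\label{END}
\int_{B_r\cap\{u\le\theta\}}|u(x)+1|^m\,dx+\LL\big(B_r\cap\{u>\theta\}\big)\ge\hat c\,r^n.
\end{equation}
\end{theorem}

\begin{remark}{\rm
Estimate~\eqref{END} is Theorem~1.1 of~\cite{DFV}. The consequences drawn from it
in Corollaries~1.9 and~1.10 there, including the Hausdorff convergence of the level sets,
do not depend on how it is proved. The constants in Theorem~\ref{DENS} are independent
of~$\Omega$ and of the Lipschitz norm of~$u$.}
\end{remark}

\begin{remark}{\rm
The idea of the proof is to look only at the first radius~$R$ at which the average
of~$|\nabla u|^p+(u+1)^m$ over~$B_R$ drops to a small value~$\delta$.
Since the smaller balls have a larger average, the average over an outer shell of~$B_R$
is at most~$\delta$. Cutting off~$u+1$ linearly across a shell of width~$\delta^{-1/q}$
then shows that the energy in~$B_R$ is at most of order~$\delta^{1-\frac1q}R^{n-1}$.
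The Sobolev-Poincar\'e Inequality shows that it is at least of order~$\delta^{1-\frac1n}R^{n-1}$.
For~$q>n$ and small~$\delta$, these bounds are incompatible.}
\end{remark}

\begin{remark}{\rm
The individual tools are classical. Multiplication by a cut-off is the usual way to get
Caccioppoli inequalities for quasiminima~\cite{GG}. The closest precedent we know for its use here
is the Appendix of~\cite{CMN}, where density estimates for $L^2$ averages of minimizers
are proved by a cut-off comparison, for functionals of quadratic growth.
The truncation between two levels in Step~3 below is De Giorgi's~\cite{DG}, and plays the role of
the Modica-Mortola trick~\cite{MM}. The energy bound in Step~4 is well known,
see~\cite{CC, FV, SZ}. The choice of~$R$ is a stopping time argument, as in F.~Riesz's
rising sun lemma. Our contribution is the observation that, at this radius, one linear cut-off
replaces both the barriers and the iteration, even for degenerate wells.}
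\end{remark}

\begin{remark}{\rm
The proof also covers the non-degenerate range~$m\in(0,p]$ of~\cite{FV}, in every dimension.
It suffices to take~$T:=1$ in Section~\ref{SDENS} and to replace~\eqref{YOUNG}
by~$w^p\le2^{p-m}w^m$.}
\end{remark}

Remark~1.7 of~\cite{DFV} asks whether the condition~$q>n$ is sharp.
The next result, which is not used in the proof of Theorem~\ref{DENS},
shows that the threshold~$n$ cannot be lowered in the class of all $Q$-minima.
We do not treat the borderline case~$q=n$.

\begin{proposition}\label{SHARP}
Assume that~$q<n$ and that~\eqref{STRUCT} holds with~$\theta=1/2$, and hence also with~$\theta=-1/2$.
Then there is~$Q\ge1$, depending only on~$n$, $p$, $m$, $\lambda$ and~$\Lambda$, such that
$$ u(x):=(1+|x|)^{-\frac{p}{m-p}}-1$$
is a $Q$-minimum in every bounded open subset of~$\R^n$.
With~$\theta=-1/2$, this function satisfies~\eqref{START} for some~$r_o$, $c_o>0$,
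while the left-hand side of~\eqref{END} is~$O(r^{n-q})$ as~$r\to+\infty$.
\end{proposition}

An admissible choice in Proposition~\ref{SHARP} is the double-well
energy~$E(x,\tau,\xi):=|\xi|^p+\big||\tau|-1\big|^m$.\medskip

We prove Theorem~\ref{DENS} in Section~\ref{SDENS} and Proposition~\ref{SHARP}
in Section~\ref{SSHARP}.

\section{Proof of Theorem~\ref{DENS}}\label{SDENS}

We use one standard result, the Sobolev-Poincar\'e Inequality:
if~$f\ge0$ is Lipschitz in~$B_R$ and vanishes on at least half of~$B_R$, then
$\|f\|_{L^{n/(n-1)}(B_R)}\le C(n)\,\|\nabla f\|_{L^1(B_R)}$.
See~\cite[Section~5.6.1]{EG}; for~$n=1$, the norm on the left is that of~$L^\infty$ and this is the
Fundamental Theorem of Calculus. By H\"older's Inequality, for such~$f$,
\begin{equation}\label{SOB}
\int_{B_R}f\,dx\le C(n)\,\LL\big(B_R\cap\{f>0\}\big)^{\frac1n}\int_{B_R}|\nabla f|\,dx.
\end{equation}

We identify~$u$ with its continuous representative, and set
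$$ w:=u+1\in[0,2],\qquad a:=\theta+1,\qquad
g:=|\nabla w|^p+w^m,\qquad e:=|\nabla w|^p+w^m\chi_{\{w\le a\}},$$
so that
\begin{equation}\label{GE}
g\le e+2^m\chi_{\{w>a\}}.
\end{equation}
The letter~$C$ denotes positive constants depending only on the quantities listed in
Theorem~\ref{DENS}. By~\eqref{STRUCT} and~\eqref{QMIN}, if~$\Omega'\Subset\Omega$ is open
and~$v\in w+W^{1,p}_0(\Omega')$, then
\begin{equation}\label{COMP}
\int_{\Omega'}e\,dx\le C\int_{\Omega'}|\nabla v|^p+|v|^m\,dx.
\end{equation}

We claim that there is~$\delta>0$, depending only on the same quantities, such that
\begin{equation}\label{CLAIM}
\int_{B_r}g\,dx\ge\delta\,\LL(B_r)\qquad\mbox{for all $r\ge r_o$ with $B_r\subset\Omega$.}
\end{equation}
We prove this by contradiction in Steps~1--3, where~$C$ never depends on~$\delta$.
Step~4 deduces~\eqref{VOL}.\medskip

\noindent{\it Step 1: the first radius.}
Let~$T:=\delta^{-1/q}$ and~$c_1:=a^mc_o/\LL(B_1)$.
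Since~$q>n$, we have~$\delta^{1/n}T\to0$ as~$\delta\searrow0$, so we may take~$\delta$ so small that
\begin{equation}\label{SMALL}
\delta\,(r_o+T)^n<c_1\qquad\mbox{and}\qquad(2/a)^m\delta\le1/2.
\end{equation}
By~\eqref{START}, $\int_{B_{r_o}}g\,dx\ge c_1\LL(B_1)>\delta\,\LL(B_{r_o})$.
Hence, if~\eqref{CLAIM} fails for some~$r$, by continuity there is a smallest~$R\in(r_o,r)$ such that
\begin{equation}\label{STOP}
\int_{B_R}g\,dx=\delta\,\LL(B_R).
\end{equation}
Note that~$B_R\Subset\Omega$. Since~$B_R\supset B_{r_o}$, \eqref{STOP} gives
\begin{equation}\label{LARGE}
\delta R^n\ge c_1,
\end{equation}
and so~$R-T>r_o$, by~\eqref{SMALL}. As~$R$ is the smallest radius with property~\eqref{STOP},
the inequality in~\eqref{CLAIM} holds in~$B_{R-T}$. Subtracting it from~\eqref{STOP}, we find that
\begin{equation}\label{SHELL}
\int_Sg\,dx\le\delta\,\LL(S),\qquad\mbox{where }S:=B_R\setminus B_{R-T}.
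\end{equation}

\noindent{\it Step 2: the cut-off.}
In~$B_R$, let
$$ v(x):=\frac{(|x|-R+T)_+}{T}\,w(x).$$
Then~$v=w$ on~$\partial B_R$ and~$v=0$ in~$B_{R-T}$. In~$S$, we have~$0\le v\le w$
and~$|\nabla v|\le|\nabla w|+w/T$. Young's Inequality with exponents~$\frac mp$
and~$\frac{m}{m-p}$ gives
\begin{equation}\label{YOUNG}
w^p\,T^{-p}\le w^m+T^{-q}=w^m+\delta.
\end{equation}
Therefore, by~\eqref{COMP} and~\eqref{SHELL},
\begin{equation}\label{UPPER}
\int_{B_R}e\,dx\le C\int_S(g+\delta)\,dx\le C\delta\,\LL(S)\le C\delta\,TR^{n-1}.
\end{equation}

\noindent{\it Step 3: the contradiction.}
Let~$f:=\min\{(w-a/2)_+,\,a/2\}$. By Chebyshev's Inequality and~\eqref{STOP},
$$ \LL\big(B_R\cap\{f>0\}\big)\le(2/a)^m\delta\,\LL(B_R),$$
which is at most~$\LL(B_R)/2$, by~\eqref{SMALL}. Moreover, $f=a/2$ in~$\{w>a\}$ and, almost everywhere,
$$ |\nabla f|=|\nabla w|\,\chi_{\{a/2<w<a\}}\le|\nabla w|^p+\chi_{\{a/2<w<a\}}\le Ce.$$
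Thus~\eqref{SOB} yields
$$ \LL\big(B_R\cap\{w>a\}\big)\le C\delta^{\frac1n}R\int_{B_R}e\,dx.$$
Using~\eqref{STOP}, \eqref{GE} and this bound, then~\eqref{LARGE}, and finally~\eqref{UPPER}, we get
$$ \delta\,\LL(B_R)\le\big(1+C\delta^{\frac1n}R\big)\int_{B_R}e\,dx
\le C\delta^{\frac1n}R\int_{B_R}e\,dx\le C\delta^{1+\frac1n}\,TR^n.$$
That is, $1\le C\delta^{1/n}T=C\delta^{\frac1n-\frac1q}$. Since~$q>n$, this is false for
small~$\delta$, and~\eqref{CLAIM} is proved.\medskip

\noindent{\it Step 4: conclusion.}
Fix~$\delta$ as in~\eqref{CLAIM}. Let~$r>2\max\{r_o,1\}$ with~$B_r\subset\Omega$, and set
$$ \rho:=r/2,\qquad\psi(x):=2\,(|x|-\rho)_+,\qquad\Omega':=B_{\rho+1}\cap\{w>\psi\}\Subset\Omega.$$
Since~$\psi=2\ge w$ on~$\partial B_{\rho+1}$, we have~$\psi=w$ on~$\partial\Omega'$,
so~$\psi$ is admissible in~\eqref{COMP}. Also, $w=0$ in~$B_\rho\setminus\Omega'$, and thus~$e=0$
almost everywhere in that set. Hence
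$$ \int_{B_\rho}e\,dx\le\int_{\Omega'}e\,dx\le C\int_{B_{\rho+1}\setminus B_\rho}(2^p+2^m)\,dx
\le C\rho^{n-1}.$$
Together with~\eqref{CLAIM} and~\eqref{GE}, this gives
$$ \delta\,\LL(B_\rho)\le C\rho^{n-1}+2^m\LL\big(B_r\cap\{u>\theta\}\big).$$
When~$r$ exceeds a suitable~$\hat r$, the term~$C\rho^{n-1}$ is at most half of the left-hand side.
This proves~\eqref{VOL}, with~$\hat c:=2^{-m-n-1}\delta\,\LL(B_1)$,
and~\eqref{END} follows.~\hfill$\Box$

\section{Proof of Proposition~\ref{SHARP}}\label{SSHARP}

In this section~$C$ depends only on~$n$, $p$, $m$, $\lambda$ and~$\Lambda$.
The function~$w:=u+1\in(0,1]$ satisfies
\begin{equation}\label{IDENT}
w^m=(1+|x|)^{-q},\qquad|\nabla w|^p=\Big(\frac{p}{m-p}\Big)^pw^m,\qquad
|x|\,w^{m-1}\le w^{\frac{m(p-1)}p}.
\end{equation}
The set~$\{u>-1/2\}$ is a ball centered at the origin, so~\eqref{START} holds with~$\theta=-1/2$.
For this value of~$\theta$, the left-hand side of~\eqref{END} is at
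most~$2^m\int_{B_r}w^m\,dx\le Cr^{n-q}$.

It remains to check~\eqref{QMIN}, which we do by a Hardy-type integration by parts.
Let~$\Omega'$ be bounded and open, let~$v\in w+W^{1,p}_0(\Omega')$, and extend~$v$ by~$w$
outside~$\Omega'$. Define
$$ G:=\Omega'\cap\Big\{|v-w|<\frac w2\Big\}\qquad\mbox{and}\qquad
f:=\min\Big\{2\,\Big|\frac vw-1\Big|,\,1\Big\}.$$
In~$G$ we have~$w/2<v<3w/2\le3/2$. So, by~\eqref{STRUCT} with~$\theta=1/2$,
\begin{equation}\label{GOOD}
\int_G|\nabla v|^p+w^m\,dx\le C\,\EE_{\Omega'}(v-1).
\end{equation}
The function~$f$ belongs to~$W^{1,p}(\R^n)$, vanishes outside~$\Omega'$ and equals~$1$
in~$\Omega'\setminus G$. Thus~$\nabla f=0$ almost everywhere outside~$G$.
In~$G$, we have~$|\nabla f|\le(2|\nabla v|+3|\nabla w|)/w$, and so, by~\eqref{IDENT} and
Young's Inequality,
$$ |x|\,w^m|\nabla f|\le\big(2|\nabla v|+3|\nabla w|\big)\,w^{\frac{m(p-1)}p}
\le C\big(|\nabla v|^p+w^m\big).$$
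Since~${\rm div}\,(w^mx)=\big(n-\frac{q|x|}{1+|x|}\big)w^m\ge(n-q)\,w^m$, it follows that
$$ (n-q)\int_{\Omega'\setminus G}w^m\,dx\le\int_{\R^n}f\,{\rm div}\,(w^mx)\,dx
=-\int_Gw^m\,x\cdot\nabla f\,dx\le C\int_G|\nabla v|^p+w^m\,dx.$$
As~$q<n$, this estimate, \eqref{STRUCT}, \eqref{IDENT} and~\eqref{GOOD} give
$$ \EE_{\Omega'}(u)\le C\int_{\Omega'}w^m\,dx\le C\int_G|\nabla v|^p+w^m\,dx
\le C\,\EE_{\Omega'}(v-1).$$
Every competitor for~$u$ in~$\Omega'$ has the form~$v-1$, so~$u$ is a $Q$-minimum.~\hfill$\Box$

\end{document}
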